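\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\newcommand{\Jack}{\mathsf{J}}

\begin{document}

\title[Pieri formulas and differential equations in closed form]
{Pieri formulas and differential equations in closed form
for the polynomials of the confined Calogero system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 33C52; Secondary 05E05, 81R12}
\keywords{multivariable Hermite and Laguerre polynomials, Pieri formulas,
Dunkl operators, Izergin type determinants}

\begin{abstract}
We compute all coefficients in the Pieri formulas for the multivariable
Hermite polynomials, for every number of variables and every positive coupling
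$g$. This completes a theorem of van Diejen, who found the leading
coefficients. For $g>1$ our formula is free of cancellations. It determines
the sign of each coefficient and shows exactly which terms occur, and the
threshold $g=1$ is sharp. We also write the commuting differential operators
of all orders, for both the Hermite and the Laguerre family, as explicit sums
of squares.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the pair of families of symmetric orthogonal polynomials that
belong to the weights

{\em Type A (Hermite)}
\begin{subequations}
\begin{equation}
\Delta^{A}(x)=\prod_{1\leq j<k\leq n}|x_j-x_k|^{2g}
\prod_{1\leq j\leq n}e^{-\omega x_j^2},
\end{equation}

{\em Type B (Laguerre)}
\begin{equation}
\Delta^{B}(x)=\prod_{1\leq j<k\leq n}|x_j^2-x_k^2|^{2g}
\prod_{1\leq j\leq n}|x_j|^{2g_1}e^{-\omega x_j^2}.
\end{equation}
\end{subequations}
They go back to Macdonald \cite{M1} and Lassalle \cite{La1,La2}, and they
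describe the eigenstates of the rational Calogero models in a harmonic well
\cite{BF1,D}.

By a limit from continuous Hahn and Wilson polynomials, van Diejen \cite{D}
obtained $n$ differential equations and $n$ Pieri formulas for each family.
Two parts of this description stayed implicit. For type $A$ the individual
terms of the Pieri formulas diverge in the limit. In the product with the
$r$th elementary symmetric function, $r>1$, only the terms that change exactly
$r$ parts of the partition were therefore found \cite[Theorem 2.8]{D}.
Moreover, for both types the differential operators of order greater than two
were given only as leading Taylor coefficients of difference operators
\cite[Theorem 2.3]{D}.

Desrosiers and Halln\"as later lifted Pieri formulas of this kind to symmetric
functions \cite{DH}. Van Diejen and Emsiz \cite{DE} reduced the branching
rules for the Wilson, continuous Hahn, Jacobi, Laguerre and Hermite families
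to their Pieri coefficients. They point out that the Hermite family is the one
case in which a general expression for these coefficients is missing. We know
of no later solution.

Here both gaps are closed. Each Hermite Pieri coefficient is van Diejen's
product times a sum of Izergin type determinants (Theorem~\ref{pieri}). A
second expression also covers the finitely many couplings at which this sum
has removable singularities (Theorem~\ref{allg}). For $g>1$ all summands have
the same sign, which settles which coefficients vanish (Theorem~\ref{signs}).
The differential operators are given in Sturm--Liouville form, with their
eigenvalues (Theorem~\ref{diff}).

Section~\ref{sec2} contains the statements. Section~\ref{sec3} treats special
cases and the relation to earlier work. The proofs, which use Dunkl operators
instead of limit transitions, occupy Section~\ref{sec4}. A determinant
inequality is proved in the appendix.

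\begin{note}
Throughout, $g>0$, $g_1\geq0$ and $\omega>0$. Our $g$ is the $g_0$ of
\cite{D}. Numbered references to \cite{D} are to the preprint version.
\end{note}

\section{Multivariable Hermite and Laguerre polynomials}\label{sec2}

\subsection{Definition and notation}
Let $\Lambda=\{\lambda\in\mathbb Z^n\mid\lambda_1\geq\dots\geq\lambda_n\geq0\}$,
and write $\mu\leq\lambda$ if $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$
for all $k$. Let $m^A_\lambda$ and $m^B_\lambda$ be the monomial symmetric
polynomials in the $x_j$ and in the $x_j^2$, respectively. For $C=A,B$ let
$\langle\cdot,\cdot\rangle_C$ be the inner product of
$L^2(\mathbb R^n,\Delta^Cdx)$. The polynomial $p^C_\lambda$ is $m^C_\lambda$
minus its orthogonal projection on the span of the $m^C_\mu$ with
$\mu<\lambda$. As in \cite[Theorem 2.6]{D}, we let $P_\lambda$ be the multiple
of $p^A_\lambda$ whose top homogeneous part equals $1$ at
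$\mathbf 1=(1,\dots,1)$.

Put $[k,l]=\{k,\dots,l\}$ and $[l]=[1,l]$. For $J\subset[n]$ we write
$e_J=\sum_{j\in J}e_j$ for the sum of unit vectors, and $x_J$, $z_J$,
$\partial_J$, \dots\ for products such as $\prod_{j\in J}x_j$. Empty products
and empty determinants equal one.

\subsection{Differential equations}
For $J\subset[n]$ let $\delta^A_J=\prod(x_i-x_j)$ and
$\delta^B_J=\prod(x_i^2-x_j^2)$, the products being over $i<j$ in $J$. Set
\begin{equation}
Y^C_J=\sum_{I\subset J}g^{|I|}\,
\frac{(\partial_I\delta^C_J)}{\delta^C_J}\,\partial_{J\setminus I},
\qquad
{}^tY^C_J=\sum_{I\subset J}g^{|I|}(-1)^{|J\setminus I|}\,
\partial_{J\setminus I}\circ\frac{(\partial_I\delta^C_J)}{\delta^C_J}.
\end{equation}

\begin{theorem}[Differential equations]\label{diff}
For $C=A,B$ and $r=1,\dots,n$, the operators
\begin{equation}\label{Dr}
D^C_r=\frac1{\Delta^C}\sum_{J\subset[n],\,|J|=r}
{}^tY^C_J\circ\Delta^C\circ Y^C_J
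\end{equation}
satisfy
$D^A_rp^A_\lambda=(2\omega)^r\mathcal E_r(\lambda)p^A_\lambda$ and
$D^B_rp^B_\lambda=(4\omega)^r\mathcal E_r(\lambda)p^B_\lambda$, where
\begin{equation}\label{ev}
\mathcal E_r(\lambda)=\sum_{1\leq j_1<\dots<j_r\leq n}\ \prod_{s=1}^r
\bigl(\lambda_{j_s}+(r-s)g\bigr).
\end{equation}
The operators $D^C_1,\dots,D^C_n$ commute, and they coincide with the
operators $D^C_{r,0}$ of \cite[Theorem 2.3]{D}.
\end{theorem}

The shifts $(r-s)g$ correct the eigenvalues stated in \cite{D}; see
Section~\ref{notes}.

\subsection{Pieri type recurrence formulas}
Given $\lambda\in\Lambda$, let $z=z(\lambda)$ be the vector with components
$z_j=\lambda_j+(n-j)g$. Put
\[
v(x)=1+\frac gx,\qquad Q(x)=(x-g)(x+g-1),
\]
and, for disjoint $I,J\subset[n]$,
\[
v(I,J)=\prod_{i\in I,\,j\in J}v(z_i-z_j),\qquad
v_\pm(I,J)=\prod_{i\in I,\,j\in J}v(z_i-z_j\pm1).
\]
The leading coefficients found in \cite{D} are
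\begin{equation}\label{V}
\hat V_{J_+,J_-;K}=(2\omega)^{-|J_-|}\,z_{J_-}\,
v(J_+,J_-)\,v_+(J_+,J_-)\,v(J_+,K)\,v(K,J_-).
\end{equation}
The remaining ones involve the function
\begin{equation}\label{Theta}
\Theta(a;b)=
\frac{\displaystyle\det_{1\leq i,j\leq m}
\Bigl[\frac1{a_i-b_j-1}\prod_{l\neq j}Q(a_i-b_l)\Bigr]}
{\displaystyle\prod_{i,j}(a_i-b_j)\prod_{i<j}(a_i-a_j)(b_j-b_i)},
\end{equation}
which is symmetric in $a_1,\dots,a_m$ and in $b_1,\dots,b_m$.

\begin{theorem}[Pieri formulas: all coefficients]\label{pieri}
Let $\hat E_r(x)=\sum_{|J|=r}x_J$ with $1\leq r\leq n$. For
$\lambda\in\Lambda$,
\begin{equation}\label{rec}
\hat E_r(x)P_\lambda(x)=\sum_{J_+,J_-}
\hat V_{J_+,J_-;K}\,\hat U_{K,2m}\,P_{\lambda+e_{J_+}-e_{J_-}}(x).
\end{equation}
The sum runs over the disjoint $J_+,J_-\subset[n]$ such that
$\lambda+e_{J_+}-e_{J_-}\in\Lambda$ and $r-|J_+|-|J_-|=2m$ is even and
nonnegative. Here $K=[n]\setminus(J_+\cup J_-)$ and
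\begin{equation}\label{U}
\hat U_{K,2m}=\Bigl(\frac{g(1-g)}{2\omega}\Bigr)^{m}\!\!
\sum_{\substack{K=L_+\sqcup L_-\sqcup M\\|L_+|=|L_-|=m}}\!\!
z_{L_-}v(L_+,M)\,v(M,L_-)\,
\Theta\bigl((z_l)_{l\in L_-};(z_l)_{l\in L_+}\bigr).
\end{equation}
If $z_i-z_j=1$ for some $i,j\in K$, then \eqref{U} is to be read as a limit in
$g$ with $\lambda$ fixed.
\end{theorem}

Since $\hat U_{K,0}=1$, the terms with $m=0$ are those of
\cite[Theorem 2.8]{D}. A limit can be needed only when
$1/g\in\{1,\dots,n-1\}$, and the next formula evaluates it.

\begin{theorem}[Pieri formulas: form without singular terms]\label{allg}
For every $g>0$ the factor $\hat U_{K,2m}$ in \eqref{rec} equals
\begin{equation}\label{U2}
(2\omega)^{-m}\sum_{l=0}^m\frac{(|K|-2l)!}{(|K|-2m)!\,(m-l)!}
\Bigl(-\frac g2\Bigr)^{m-l}Z'_{K,l},
\end{equation}
where $Z'_{K,l}$ consists of those terms of
\begin{equation}\label{Z}
Z_{K,l}=\sum_{\substack{K=H\sqcup I\sqcup M\\|H|+|I|=l}}
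(-1)^{|H|}z_{H\cup I}\,v(M,H\cup I)\,v(H,I)\,v_-(I,M)
\end{equation}
for which $\lambda-e_{J_-\cup H\cup I}\in\Lambda$. No denominator vanishes in
these terms.
\end{theorem}

The sum \eqref{U2} alternates. The advantage of \eqref{U} is the following.

\begin{theorem}[Signs]\label{signs}
Consider a term of \eqref{rec}. Suppose that $g>1$, or that the parts
$\lambda_k$ with $k\in K$ are distinct. Then each summand of the sum in
\eqref{U} is nonnegative, and at least one is positive. The coefficient
$\hat V_{J_+,J_-;K}\hat U_{K,2m}$ is $(1-g)^m$ times a positive number.
\end{theorem}

\begin{corollary}[Selection rule]\label{support}
Suppose that $g>1$ or that $g$ is transcendental. For $\lambda,\mu\in\Lambda$,
the polynomial $P_\mu$ occurs in $\hat E_rP_\lambda$ if and only if
$|\mu_j-\lambda_j|\leq1$ for all $j$ and $r-\sum_j|\mu_j-\lambda_j|$ is even
and nonnegative.
\end{corollary}

\section{Comments}\label{sec3}

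\subsection{Special cases}
Take $2\omega=1$. For $m=1$, formula \eqref{U} reads
\[
\hat U_{K,2}=g(1-g)\sum_{\substack{i,j\in K\\i\neq j}}
\frac{z_i}{(z_i-z_j)(z_i-z_j-1)}
\prod_{k\in K\setminus\{i,j\}}v(z_j-z_k)\,v(z_k-z_i).
\]
For $K=\{i,j\}$ this is $g(1-g)(z_i+z_j+1)/((z_i-z_j)^2-1)$.

For $n=4$, $\lambda=0$ and $m=2$, only $L_-=\{1,2\}$, $\{1,3\}$ and $\{2,3\}$
contribute to \eqref{U}. They give
\[
\hat U_{[4],4}=\tfrac12(g-1)(3g-1)+(4g-1)+\tfrac12(g-1)(3g-1)=3g^2 .
\]
This agrees with \eqref{U2}, where only $l=0$ contributes.

For $n\geq2$ and $\lambda=e_1$, formula \eqref{U2} shows that $P_\lambda$ has
the coefficient $(n-1)(1-ng/2)$ in $\hat E_2P_\lambda$. So the selection rule
fails at $g=2/n$, and in particular at $g=1$. For each $g\leq1$ the sign rule
of Theorem~\ref{signs} fails as soon as $n>2/g$. Thus $g>1$ is the exact range
in which the sign rule holds for all partitions.

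\subsection{Quantum integrals and branching}
Put $\mathcal A_J=(\Delta^C)^{1/2}\circ Y^C_J\circ(\Delta^C)^{-1/2}$. By
Theorem~\ref{diff}, the quantum integrals of the confined Calogero models
considered in \cite[Section 3.2]{D} are
$H^C_r=\sum_{|J|=r}{}^t\!\mathcal A_J\mathcal A_J$. For $r=1$ this is the
familiar factorization of the Hamiltonian.

The Hermite branching rule of \cite[Section 7]{DE} is expressed through the
Pieri coefficients of the same family. Theorems~\ref{pieri} and~\ref{allg}
supply these coefficients. Hence that rule, and the resulting construction of
the polynomials one variable at a time, become explicit.

\subsection{Notes}\label{notes}
{\em i. Differential equations.}
Commuting operators for these families were constructed from Sekiguchi--Debiard
or Dunkl operators in \cite{BF1,Ka}. Explicit commuting integrals for
potentials of classical type, including external fields, are obtained by
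Oshima \cite{O} from the elliptic case. Theorem~\ref{diff} adds a short
formula for the particular operators of \cite{D}, together with their
spectrum. Its shape resembles that of the Shimura operators on Hermitian
symmetric spaces \cite{SZ}.

{\em ii. Eigenvalues.}
In \cite[Theorem 2.3 and Lemma 4.1]{D} the eigenvalues appear without the
shifts in \eqref{ev}. For $n=r=2$, for example, the limit in that lemma is
proportional to $(\lambda_1+g)\lambda_2$ rather than to $\lambda_1\lambda_2$.
We recompute it in Section~\ref{pfdiff}. The construction of $D^C_{r,0}$ needs
only the existence of the limit and is unaffected.

{\em iii. Recurrence formulas.}
Moving operators to the spectral variables by an evaluation functional is
Cherednik's method \cite{C}. The raising and lowering operators used below
come from \cite{KS,BF2}. The cases $q=0$ and $p=0$ of
Proposition~\ref{transfer} are the Pieri rule for Jack polynomials \cite{M2}
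and its lowering counterpart (see \cite{Sh}). Characterizing a determinant by
recursions in its variables is the method of Korepin and Izergin \cite{Ko,I}.
Determinants related to \eqref{Theta} occur in the theory of shuffle algebras
\cite{GZ}.

{\em iv. Signs.}
The appendix counts equilibrium points of collinear charges by an index
argument. Such arguments are classical in potential theory; see \cite{GNS} for
background.

\section{Proofs}\label{sec4}

\subsection{Dunkl operators}
Let $s_{jk}$ exchange $x_j$ and $x_k$, let $s_i=s_{i,i+1}$, and let
$\epsilon_j$ change the sign of $x_j$. The Dunkl operators are
\begin{align*}
y_j=T^A_j&=\partial_j+g\sum_{k\neq j}\frac{1-s_{jk}}{x_j-x_k},\\
T^B_j&=T^A_j+g\sum_{k\neq j}\frac{1-\epsilon_j\epsilon_ks_{jk}}{x_j+x_k}
+g_1\frac{1-\epsilon_j}{x_j}.
\end{align*}
Put $\mathcal L^C=\sum_j(T^C_j)^2$ and $\xi_j=x_jy_j+g\sum_{k>j}s_{jk}$. Let
$\Jack_\lambda$ be the Jack polynomial with parameter $1/g$, normalized by
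$\Jack_\lambda(\mathbf 1)=1$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The $T^C_j$ commute, they are permuted by $S_n$, and
$[\mathcal L^C,x_j]=2T^C_j$. If $f$ and $\varphi$ are smooth and one of them
has compact support, then
$\langle T^C_jf,\varphi\rangle_C=\langle f,(2\omega x_j-T^C_j)\varphi\rangle_C$
\cite{Du,R}.
\item[(F2)] The $\xi_j$ commute, and
$F(\xi)\Jack_\lambda=F(z(\lambda))\Jack_\lambda$ for every symmetric
polynomial $F$ \cite{KS,BF2}.
\item[(F3)] One has $P_\lambda=e^{-\mathcal L^A/4\omega}\Jack_\lambda$, and
$p^B_\lambda$ is proportional to
$e^{-\mathcal L^B/4\omega}\Jack_\lambda(x_1^2,\dots,x_n^2)$
\cite{La1,La2,BF1,BF2}.
\item[(F4)] The Sekiguchi--Debiard operator
\[
(\delta^A_{[n]})^{-1}\det\bigl[x_i^{n-j}(x_i\partial_i+(n-j)g)\bigr]
=x_{[n]}Y^A_{[n]}
\]
has the eigenvalue $z_1\cdots z_n$ on $\Jack_\lambda$ \cite[Chapter VI]{M2}.
\item[(F5)] The coefficients of $\Jack_\lambda$ lie in $\mathbb Q(g)$. For
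$g>0$ they are finite, and that of $m^A_\lambda$ is nonzero
\cite[Chapter VI]{M2}.
\end{enumerate}

Let $\pi$ be the cyclic permutation with $\pi x_j\pi^{-1}=x_{j+1}$ (indices
modulo $n$), and put $\Phi=\pi^{-1}x_1$ and $\Psi=y_1\pi$. Then
$\Phi^p=\pi^{-p}x_{[p]}$ and $\Psi^q=y_{[q]}\pi^q$ for $p,q\leq n$. The
relations
\begin{equation}\label{comm}
[y_j,x_k]=-gs_{jk}\quad(j\neq k),\qquad
[y_j,x_j]=1+g\sum_{k\neq j}s_{jk}
\end{equation}
give $\xi_is_i=s_i\xi_{i+1}+g$, $\xi_js_i=s_i\xi_j$ for $j\neq i,i+1$, and
\[
\Phi\Psi=\xi_n,\quad\Psi\Phi=\xi_1+1,\quad
\xi_j\Phi=\Phi\xi_{j+1},\quad\xi_{j+1}\Psi=\Psi\xi_j\quad(j<n).
\]
For a polynomial $F$ in indeterminates $z_1,\dots,z_n$, define a functional on
polynomials by $\ell_F(f)=(F(\xi)f)(\mathbf 1)$. We have
$\ell_1s_i=\ell_1\Phi=\ell_1$, and so $\ell_1\Psi=\ell_1\Phi\Psi=\ell_1\xi_n$.
Moving $s_i$, $\Phi$ and $\Psi$ to the left of $F(\xi)$ therefore yields
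\begin{equation}\label{rules}
\begin{gathered}
\ell_Fs_i=\ell_{\sigma_iF},\qquad\sigma_i=1+v(z_{i+1}-z_i)(s_i-1),\\
\ell_F\Phi=\ell_{F(z_2,\dots,z_n,z_1+1)},\qquad
\ell_F\Psi=\ell_{z_nF(z_n-1,z_1,\dots,z_{n-1})}.
\end{gathered}
\end{equation}
The operators $\sigma_i$ act on the variables $z$. They define a
representation $\sigma$ of $S_n$, which is part of the polynomial
representation of the graded Hecke algebra \cite{Lu}. The next lemma is
standard.

\begin{lemma}\label{sym}
Let $N\subset[n]$ be an interval and $N'$ an initial segment of it. Let
$\Pi_N$ be the average over the permutations of $N$. If $F$ is symmetric in
the variables of $N'$ and in those of $N\setminus N'$, then
\[
\binom{|N|}{|N'|}\ell_F\Pi_N=\ell_G,\qquad
G=\sum_{I\subset N,\,|I|=|N'|}v(I,N\setminus I)\,w_IF,
\]
where $w_I$ is any permutation of $N$ that maps $N'$ to $I$.
\end{lemma}

\begin{proof}
Write $\Sigma=\sum_w\sigma(w)=\sum_wc_w(z)w$, with $w$ running over the
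permutations of $N$. From $\sigma_i\Sigma=\Sigma$ we get $s_i\Sigma=\Sigma$,
so $\Sigma=\sum_ww\circ c_1$. A reduced word for the longest element $w_0$
gives $c_{w_0}=\prod_{i<j}v(z_j-z_i)$. Hence $c_1=\prod_{i<j}v(z_i-z_j)$.
Applying $\Sigma$ to $1$ shows that $\sum_ww(c_1)=|N|!$. Now use this last
identity for $N'$ and for $N\setminus N'$ to sum $\Sigma F$ over each coset.
\end{proof}

For $0\leq k\leq p,q\leq n$ put
\[
X_{p,q,k}=\sum_{|I|=p,\,|J|=q}\binom{|I\cap J|}kx_Iy_J .
\]
This operator preserves the symmetric polynomials.

\begin{proposition}\label{transfer}
Let $g$ be irrational and $\lambda,\mu\in\Lambda$. The coefficient of
$\Jack_\mu$ in $X_{p,q,k}\Jack_\lambda$ is the value at $z=z(\lambda)$ of
\begin{equation}\label{coef}
\sum_{I_+,I_-,H}z_{I_-}v(I_-^c,I_-)
\Bigl[v(H,I_-\setminus H)\,v(I_+\setminus H,I_+^c)\Bigr]_{z\to z-e_{I_-}},
\end{equation}
where $|I_+|=p$, $|I_-|=q$, $e_{I_+}-e_{I_-}=\mu-\lambda$,
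$H\subset I_+\cap I_-$ and $|H|=k$.
\end{proposition}

\begin{proof}
Let $F$ be symmetric, so that $\ell_Fw=\ell_F$ for all $w\in S_n$. View
$X_{p,q,k}$ as a sum over triples $(I,J,H)$ with $H\subset I\cap J$ and
$|H|=k$. By symmetry we may fix $J=[q]$ and $H=[k]$, which gives
\[
\ell_FX_{p,q,k}\Jack_\lambda=\binom{n-k}{p-k}\binom qk\binom nq\,
\ell_F\,\Phi^p\,\Pi_{[k+1,n]}\,\Pi_{[q]}\,\Psi^q\,\Pi_{[n]}\Jack_\lambda .
\]
(The factors $\Pi_{[q]}$ and $\Pi_{[n]}$ fix the polynomials to their right.)
We absorb the five operators into the functional, from left to right, using
\eqref{rules} and Lemma~\ref{sym}. The first turns $F$ into $F(z+e_{[p]})$.
The next two, with the first two binomial coefficients, produce $G_{[q]}$,
where
\[
G_{I_-}(z)=\sum_{\substack{H\subset I_-\\|H|=k}}v(H,I_-\setminus H)
\sum_{\substack{I_+\supset H\\|I_+|=p}}v(I_+\setminus H,I_+^c)\,F(z+e_{I_+}).
\]
Then $\Psi^q$ gives $z_{I_-}G_{I_-}(z-e_{I_-})$ with $I_-=[n-q+1,n]$. The last
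step gives the symmetric polynomial
\[
G(z)=\sum_{|I_-|=q}z_{I_-}v(I_-^c,I_-)\,G_{I_-}(z-e_{I_-}).
\]
If $X_{p,q,k}\Jack_\lambda=\sum_\mu c_\mu\Jack_\mu$, then (F2) shows that
$\sum_\mu c_\mu F(z(\mu))=G(z(\lambda))$. As $g$ is irrational, the points
$z(\nu)$ with $\nu\in\mathbb Z^n$ have distinct coordinates and lie in
distinct $S_n$-orbits. We may therefore evaluate $G$ term by term and compare
the coefficients of $F(z(\mu))$.
\end{proof}

We shall also use that, at $z=z(\lambda)$,
\begin{equation}\label{van}
z_I\,v(I^c,I)=0\qquad\text{if }\lambda-e_I\notin\Lambda .
\end{equation}
Indeed, either $n\in I$ and $z_n=0$, or there is a $j\in I$ with
$j+1\in I^c$ and $z_{j+1}-z_j=-g$.

\subsection{Differential equations}\label{pfdiff}
Let $E_r(\zeta;\eta)$ be the coefficient of $t^r$ in
$\prod_{j=1}^n(1+t\zeta_j)/\prod_{j=r}^n(1+t\eta_j)$. Writing
$1+t\zeta_n=(1+t\eta_n)+t(\zeta_n-\eta_n)$ and using induction on $n$, we find
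\begin{equation}\label{fact}
E_r(\zeta;\eta)=\sum_{j_1<\dots<j_r}\ \prod_{s=1}^r
(\zeta_{j_s}-\eta_{j_s+r-s}).
\end{equation}
By Proposition~\ref{transfer} and continuity in $g$, the operator
$X_{r,r,r}=\sum_{|J|=r}x_Jy_J$ has the eigenvalue $G_{n,r}(z(\lambda))$ on
$\Jack_\lambda$, where $G_{n,r}=\sum_{|I|=r}z_Iv(I^c,I)$. Letting
$z_n\to\infty$ shows that the symmetric polynomial $G_{n,r}$ has degree one in
$z_n$, with leading coefficient $G_{n-1,r-1}$. For $r\geq1$ it vanishes at
$z(0)$, by \eqref{van}. These properties and $G_{n,0}=1$ determine it, and
$E_r(z;z(0))$ has them too. So \eqref{fact} gives
\begin{equation}\label{capelli}
\sum_{|J|=r}x_Jy_J\Jack_\lambda=\mathcal E_r(\lambda)\Jack_\lambda .
\end{equation}

Call a function invariant if it is symmetric (type $A$), or symmetric and even
in each variable (type $B$). Invariant polynomials provide local coordinates
away from the reflection hyperplanes. Hence a differential operator is
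determined by its action on them. We claim that, away from these hyperplanes,
\begin{equation}\label{TY}
T^C_Jf=Y^C_Jf\qquad\text{for smooth invariant }f .
\end{equation}
On such functions $T^C_J$ acts as a differential operator, so we may assume
that $f$ is a polynomial. For $C=A$ and $J=[n]$ the claim follows from
\eqref{capelli} and (F4). For general $J$, each factor $y_j$ in $y_Jf$ acts on
a function fixed by all $s_{jk}$ with $k\notin J$. These reflections drop out,
which reduces the claim to the previous case in $|J|$ variables. For $C=B$ put
$u_j=x_j^2$. The definition of $T^B_k$ gives
\[
T^B_k\bigl(x_J\varphi(u)\bigr)=2x_kx_J\,(y_k\varphi)(u)\qquad(k\notin J).
\]
Hence $T^B_J(\varphi(u))=2^{|J|}x_J(y_J\varphi)(u)$. By the chain rule also
$Y^B_J(\varphi(u))=2^{|J|}x_J(Y^A_J\varphi)(u)$, and \eqref{TY} follows. We
see in addition that $\sum_{|J|=r}x_JT^B_J$ has the eigenvalue
$2^r\mathcal E_r(\lambda)$ on $\Jack_\lambda(u)$.

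Conjugation by $e^{-\mathcal L^C/4\omega}$ fixes $T^C_j$ and sends
$2\omega x_j$ to $2\omega x_j-T^C_j$. By (F3), the operator
\[
\tilde D_r=\sum_{|J|=r}\Bigl(\prod_{j\in J}(2\omega x_j-T^C_j)\Bigr)T^C_J
\]
therefore has the eigenvalues of Theorem~\ref{diff} on the $p^C_\lambda$. Let
$\varphi$ be smooth and invariant, with compact support away from the
hyperplanes. By (F1), \eqref{TY} and integration by parts,
\[
\langle\tilde D_rp^C_\lambda,\varphi\rangle_C
=\sum_{|J|=r}\langle Y^C_Jp^C_\lambda,Y^C_J\varphi\rangle_C
=\langle D^C_rp^C_\lambda,\varphi\rangle_C .
\]
Both $\tilde D_rp^C_\lambda$ and $D^C_rp^C_\lambda$ are invariant, so they are
equal. This proves the eigenvalue equations, and these imply commutativity.

Finally, in \cite[Section 4.2]{D} the eigenvalue of $D^C_{r,0}$ on
$p^C_\lambda$ is obtained as
\[
\lim_{\beta\to0}\,(c^2\beta^2\varpi\varpi')^r\,
E_r\bigl(((\rho_j+\lambda_j)^2)_j;(\rho_j^2)_j\bigr),\qquad
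\rho_j=(n-j)g+\frac{\omega}{c\beta^2\varpi\varpi'}+\text{const}.
\]
Here $\varpi+\varpi'=\omega$, and $c=1$ for type $A$ while $c=2$ for type $B$.
By \eqref{fact} this limit is $(2c\omega)^r\mathcal E_r(\lambda)$. Thus
$D^C_{r,0}=D^C_r$, and Theorem~\ref{diff} is proved.

\subsection{Pieri type recurrence formulas}
Rescaling $x$ shows that the coefficient of $P_\mu$ in $\hat E_rP_\lambda$
depends on $\omega$ only through the factor
$(2\omega)^{(|\mu|-|\lambda|-r)/2}$. This agrees with the stated formulas, so
we take $2\omega=1$. By (F3) and (F5) the coefficient then lies in
$\mathbb Q(g)$ and is continuous for $g>0$.

We first note that
\begin{equation}\label{Vpos}
0<\hat V_{J_+,J_-;K}<\infty\qquad
\text{if }\mu=\lambda+e_{J_+}-e_{J_-}\in\Lambda .
\end{equation}
Indeed, $z_j\geq1$ for $j\in J_-$. A factor $v(z_i-z_j)$ or $v(z_i-z_j+1)$ of
\eqref{V} is clearly positive if $i<j$. If $i>j$, then $\mu_j\geq\mu_i$ forces
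$\lambda_j-\lambda_i\geq1$ in the first case and $\lambda_j-\lambda_i\geq2$ in
the second. The argument of $v$ is then at most $-1-g$.

\smallskip
{\em Step 1: normal ordering.}
By (F1) and (F3),
\[
\prod_j(t+x_j)\,P_\lambda
=e^{-\mathcal L^A/2}\prod_j(t+x_j+y_j)\,\Jack_\lambda .
\]
So we have to expand $\prod_j(t+x_j+y_j)\Jack_\lambda$ in Jack polynomials.
The polynomials
\[
h_p(t)=\sum_{0\leq2i\leq p}\frac{p!}{(p-2i)!\,i!}\Bigl(-\frac g2\Bigr)^it^{p-2i}
\]
satisfy $h_{p+1}=th_p-gp\,h_{p-1}$. We claim that, for symmetric $f$ and
$N\subset[n]$,
\begin{equation}\label{wick}
\prod_{j\in N}(t+x_j+y_j)f=
\sum_{\substack{I,J\subset N\\I\cap J=\emptyset}}
h_{|N|-|I|-|J|}(t)\,x_Iy_Jf .
\end{equation}
Let $k\notin N$. For $i\in I$ the transposition $s_{ik}$ fixes $y_Jf$, so
\eqref{comm} gives
\[
y_kx_Iy_Jf=x_Iy_{J\cup\{k\}}f-g\sum_{i\in I}x_{I\setminus\{i\}}y_Jf .
\]
With the recurrence for $h_p$ this proves \eqref{wick} by induction on $|N|$.

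\smallskip
{\em Step 2: proof of Theorem~\ref{allg}.}
Let $g$ be irrational at first. By inclusion and exclusion, the sum of
$x_Iy_J$ over disjoint $I,J$ of sizes $p,q$ equals $\sum_k(-1)^kX_{p,q,k}$. By
Proposition~\ref{transfer}, only the $\mu=\lambda+e_{J_+}-e_{J_-}$ occur. In
\eqref{coef} we then have $I_\pm=J_\pm\cup L$, where $L=H\sqcup I$ and
$K=L\sqcup M$. The summand of \eqref{coef} becomes
\begin{multline*}
z_{J_-}z_L\,v(J_+,J_-)\,v(J_+,L)\,v(M,J_-)\,v(M,L)\\
\times v(H,I)\,v(H,J_-)\,v_+(J_+,J_-)\,v(J_+,M)\,v(I,J_-)\,v_-(I,M),
\end{multline*}
which is $\hat V_{J_+,J_-;K}\,z_L\,v(M,L)\,v(H,I)\,v_-(I,M)$. Also
$n-p-q=|K|-2|L|$. Hence the coefficient of $P_\mu$ in
$\prod_j(t+x_j)P_\lambda$ is $\hat V_{J_+,J_-;K}Z_K(t)$, where
\[
Z_K(t)=\sum_{0\leq2l\leq|K|}h_{|K|-2l}(t)\,Z_{K,l}.
\]
Extracting the coefficient of $t^{n-r}$ gives \eqref{rec} and \eqref{U2}, with
$Z_{K,l}$ in place of $Z'_{K,l}$. By \eqref{van} and \eqref{Vpos}, the terms
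with $\nu=\lambda-e_{J_-\cup L}\notin\Lambda$ vanish. In the other terms each
denominator is a difference of two coordinates of $z(\lambda)$ or of $z(\nu)$,
and so is nonzero for all $g>0$. Continuity in $g$ now gives
Theorem~\ref{allg}.

\smallskip
{\em Step 3: proof of Theorem~\ref{pieri}.}
Regard the $z_k$ as indeterminates. Put
$U_K(t)=\sum_mt^{|K|-2m}\hat U_{K,2m}$, with $\hat U_{K,2m}$ defined by
\eqref{U}. It suffices to prove that $U_K(t)=Z_K(t)$: we may then specialize
to $z=z(\lambda)$ for irrational $g$ and use continuity. Let
\[
S(x)=v(-x)\,v(x-1)=\frac{Q(x)}{x(x-1)}=S(1-x).
\]
We show that both families $R_K=U_K(t)$ and $R_K=Z_K(t)$ have the following
properties.
\begin{enumerate}
\item[(a)] $R_\emptyset=1$, and $R_K\prod_{i\neq j}(z_i-z_j-1)$ is a
polynomial.
\item[(b)] On the hyperplane $z_i=z_j+1$,
\[
(z_i-z_j-1)R_K=g(1-g)\,z_i\prod_{k\in K\setminus\{i,j\}}S(z_i-z_k)\;
R_{K\setminus\{i,j\}}.
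\]
\item[(c)] $R_K\to tR_{K\setminus\{i\}}$ as $z_i\to\infty$.
\end{enumerate}
By induction on $|K|$, the difference $U_K(t)-Z_K(t)$ is then a polynomial
that tends to zero as $z_i\to\infty$, so it vanishes.

Both sums are symmetric in the $z_k$, $k\in K$. Their terms have at most
simple poles, on the hyperplanes $z_i=z_j$ and $z_i=z_j+1$. A symmetric
function cannot have a simple pole along $z_i=z_j$. This gives (a).

Consider $U_K(t)$. The pole at $z_i=z_j+1$ comes from the terms with
$i\in L_-$ and $j\in L_+$. Let $a',b'$ be $a,b$ without their first entries.
At $a_1=b_1+1$, formula \eqref{Theta} gives
\begin{align*}
(a_1-b_1-1)\Theta(a;b)
&=\Theta(a';b')\prod_{l>1}\frac{Q(a_1-b_l)}{(a_1-b_l)(b_l-b_1)}\,
\frac{Q(a_l-b_1)}{(a_l-b_1)(a_1-a_l)}\\
&=\Theta(a';b')\prod_{l>1}S(a_1-b_l)\,S(a_1-a_l).
\end{align*}
Each $k\in M$ contributes $v(z_j-z_k)v(z_k-z_i)=S(z_i-z_k)$. This proves (b).
Next, Cauchy's determinant formula rewrites \eqref{Theta} as
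\begin{equation}\label{ratio}
\Theta(a;b)=\frac{\det[\kappa(a_i-b_j)]}{\det[(a_i-b_j)^{-1}]}
\prod_{i,j}\frac{Q(a_i-b_j)}{(a_i-b_j)^2},\qquad
\kappa(x)=\frac1{(x-1)Q(x)}.
\end{equation}
So $\Theta$ decays quadratically in each variable. As $z_i\to\infty$ only the
terms of \eqref{U} with $i\in M$ survive, and (c) follows.

Now consider $Z_K(t)$. The pole at $z_i=z_j+1$ comes from the terms of
\eqref{Z} with $i\in I$ and $j\in M$. They contain the factor $S(z_i-z_j)$,
whose residue is $g(1-g)$. Any other index $k$ is linked to $i$ and $j$ by the
factor
\[
S(z_i-z_k)\ \ (k\in M),\qquad S(z_k-z_j)\ \ (k\in I),\qquad
v(z_j-z_k)v(z_k-z_i)\ \ (k\in H).
\]
All three equal $S(z_i-z_k)$ when $z_i=z_j+1$. Thus (b) holds with $Z_{K,l}$
on the left and $Z_{K\setminus\{i,j\},l-1}$ on the right, for every $l$ (we
put $Z_{K,-1}=0$). This implies (b) for $Z_K(t)$.

For (c) put $K'=K\setminus\{i\}$. The terms of $Z_{K,l}$ with $i\in M$ tend to
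$Z_{K',l}$. The others come in pairs, obtained by adjoining $i$ to $I$ or to
$H$ in a term $(H,I,M)$ of $Z_{K',l-1}$. The sum of the pair is that term
times
\[
z_i\,v(M,\{i\})\bigl(v(H,\{i\})\,v_-(\{i\},M)-v(\{i\},I)\bigr),
\]
and this factor tends to $g(|M|-|H|-|I|)$. Hence
\begin{equation}\label{lim}
\lim_{z_i\to\infty}Z_{K,l}=Z_{K',l}+g(|K|-2l+1)\,Z_{K',l-1}.
\end{equation}
The residue formula and \eqref{lim} show, by induction on $|K|$, that
$Z_{K,l}=0$ whenever $2l>|K|$. With this, \eqref{lim} and
$th_p=h_{p+1}+gp\,h_{p-1}$ give (c). Theorem~\ref{pieri} is proved.

\subsection{Signs}
Under either hypothesis of Theorem~\ref{signs}, the $z_k$ with $k\in K$ are
nonnegative, and their mutual distances are at least $g$ and greater than $1$.
So \eqref{U} has no singular terms, and its factors $z_l$ and $v$ are
nonnegative. The factors $\Theta$ are nonnegative by Proposition~\ref{pos} and
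continuity.

For $m\geq1$, let $L_+$ consist of the $m$ largest indices in $K$, and $L_-$
of the next $m$. Then $z_{L_-}v(L_+,M)v(M,L_-)>0$. It remains to see that
$\Theta\neq0$ for this term. For distinct parts this is part of
Proposition~\ref{pos}. So let $g>1$. The arguments satisfy $a_i-b_j\geq g$,
with equality for at most one pair. If, say, $a_1-b_1=g$, then the first row
in \eqref{Theta} has a single nonzero entry, and $\Theta(a;b)$ is a nonzero
multiple of $\Theta(a';b')$. We may thus assume that all $a_i-b_j>g$. For
$x>g$ we have $\kappa(x)=\int_0^\infty e^{-xs}w(s)\,ds$, where $w>0$ is the
convolution of $e^s$, $e^{gs}$ and $e^{(1-g)s}$ on the half-line. Therefore
\[
\det[\kappa(a_i-b_j)]=\int_{0<s_1<\dots<s_m}
\det[e^{-a_is_l}]\,\det[e^{b_js_l}]\prod_lw(s_l)\,ds_l .
\]
A nontrivial real combination of $m$ exponentials has at most $m-1$ real
zeros, so the integrand never vanishes. By \eqref{ratio}, $\Theta\neq0$.

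Together with \eqref{Vpos} this proves Theorem~\ref{signs}, and
Corollary~\ref{support} for $g>1$. For $2\omega=1$ the coefficients in
\eqref{rec} are consequently nonzero elements of $\mathbb Q(g)$. So they do
not vanish at transcendental $g$ either.

\appendix
\section{Positivity of the determinant}

\begin{lemma}\label{zeros}
Let $b_1,\dots,b_m$ be distinct reals and $c\in\mathbb R^m\setminus\{0\}$.
Then $\psi(s)=\sum_jc_j(s-b_j)^{-3}$ has at most $m-1$ real zeros of odd
order.
\end{lemma}

\begin{proof}
We may assume that all $c_j\neq0$ and that $m\geq2$. On the plane punctured at
the points $(b_j,0)$, consider
\[
\phi(s,t)=\sum_j\frac{c_j}{(s-b_j)^2+t^2}.
\]
Its critical points on the axis $t=0$ are the zeros of $\psi$, because
$\nabla\phi(s,0)=(-2\psi(s),0)$. The linear map $c\mapsto\psi(s)$ is onto
$\mathbb R$, and for $t\neq0$ the map $c\mapsto\nabla\phi(s,t)$ is onto
$\mathbb R^2$. By parametric transversality, for almost all $c$ the real zeros
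of $\psi$ are simple and the critical points off the axis are nondegenerate.
Zeros of odd order survive small perturbations. So we may assume that $c$ has
these properties and that $\sum_jc_j\neq0$.

One has $\phi_{ss}+\phi_{tt}+2\phi_t/t=0$. At a critical point off the axis
the Hessian is therefore traceless. At a critical point on the axis,
$\phi_{st}=0$ and $\phi_{ss}=-3\phi_{tt}\neq0$. Thus every critical point is a
nondegenerate saddle, of index $-1$. Near each puncture and near infinity,
$\nabla\phi$ is nonzero and asymptotically radial, with winding number $1$.
Hence $\phi$ has exactly $m-1$ critical points.
\end{proof}

\begin{proposition}\label{pos}
If the $2m$ real numbers $a_1,\dots,a_m,b_1,\dots,b_m$ have mutual distances
greater than $\max(1,g)$, then $\Theta(a;b)>0$.
\end{proposition}

\begin{proof}
We first show that $\Theta\neq0$. All $Q(a_i-b_j)$ are positive, so by
\eqref{ratio} we must show that $\det[\kappa(a_i-b_j)]\neq0$. Suppose that
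$\sum_jc_j\kappa(a_i-b_j)=0$ for all $i$, with $c\neq0$ real, and let $\psi$
be as in Lemma~\ref{zeros}. Order the $a_i$ increasingly.

The number $\kappa(a_i-b_j)$ is the second divided difference of
$s\mapsto(s-b_j)^{-1}$ at the nodes $a_i-g$, $a_i-1$, $a_i+g-1$. Let $\tau_i$
be the triangular probability density with these nodes. Its support contains
no $b_j$, and Peano's formula gives
$\kappa(a_i-b_j)=\int\tau_i(s)(s-b_j)^{-3}ds$. Hence
\begin{equation}\label{orth}
\int\tau_i\,\psi\,ds=0\qquad(i=1,\dots,m).
\end{equation}
In particular $\psi$ changes sign in the interior $\Omega_i$ of each support.

Call an interval $[p,q]$ of indices deficient if $\psi$ has at most $q-p$ sign
changes in $\Omega_p\cup\dots\cup\Omega_q$. By Lemma~\ref{zeros}, $[1,m]$ is
deficient. Choose a shortest deficient interval $[p,q]$; then $p<q$. For
$p\leq l<q$, neither $[p,l]$ nor $[l+1,q]$ is deficient, so the two
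corresponding unions share a sign change $s_l$. For $g\leq1$ this is
impossible, since the $\Omega_i$ are disjoint.

For $g>1$ only consecutive $\Omega_i$ can meet, and
\[
s_l\in\Omega_l\cap\Omega_{l+1}\subset(a_l,a_{l+1}-1).
\]
The $s_l$ are thus distinct, and they are all the sign changes of $\psi$ in
the interval $\Omega_p\cup\dots\cup\Omega_q$. Choose nonzero
$\beta_p,\dots,\beta_q$ of alternating sign with
$\beta_l\tau_l(s_l)+\beta_{l+1}\tau_{l+1}(s_l)=0$. On
$\Omega_l\cap\Omega_{l+1}$ the function $\tau_l$ decreases and $\tau_{l+1}$
increases. So $\sum_l\beta_l\tau_l$ changes sign exactly at the $s_l$. Its
product with $\psi$ has constant sign and is not identically zero, which
contradicts \eqref{orth}.

For a fixed ordering of the $2m$ numbers, the admissible configurations form a
convex set, on which $\Theta$ now has constant sign. By \eqref{ratio},
\[
\lim_{R\to\infty}R^{2m}\Theta(Ra;Rb)=\Theta_0(a;b)
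:=\frac{\det[(a_i-b_j)^{-3}]}{\det[(a_i-b_j)^{-1}]}.
\]
It suffices to find, for each ordering, distinct points with $\Theta_0>0$. In
any ordering some $a_i$ is adjacent to some $b_j$, say $a_1$ to $b_1$ after
relabeling. As $a_1\to b_1$ we have
$(a_1-b_1)^2\Theta_0(a;b)\to\Theta_0(a';b')$. Induction on $m$ finishes the
proof.
\end{proof}

\begin{thebibliography}{GNS}

\bibitem[BF1]{BF1} T. H. Baker and P. J. Forrester, {\em The
Calogero--Sutherland model and generalized classical polynomials}, Comm. Math.
Phys. {\bf 188} (1997), 175--216.

\bibitem[BF2]{BF2} \bysame, {\em Nonsymmetric Jack polynomials and integral
kernels}, Duke Math. J. {\bf 95} (1998), 1--50.

\bibitem[C]{C} I. Cherednik, {\em Macdonald's evaluation conjectures and
difference Fourier transform}, Invent. Math. {\bf 122} (1995), 119--145.

\bibitem[DH]{DH} P. Desrosiers and M. Halln\"as, {\em Hermite and Laguerre
symmetric functions associated with operators of Calogero--Moser--Sutherland
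type}, SIGMA {\bf 8} (2012), 049.

\bibitem[D]{D} J. F. van Diejen, {\em Confluent hypergeometric orthogonal
polynomials related to the rational quantum Calogero system with harmonic
confinement}, Comm. Math. Phys. {\bf 188} (1997), 467--497; preprint
arXiv:q-alg/9609032.

\bibitem[DE]{DE} J. F. van Diejen and E. Emsiz, {\em Branching rules for
symmetric hypergeometric polynomials}, arXiv:1601.06186.

\bibitem[Du]{Du} C. F. Dunkl, {\em Differential-difference operators
associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989),
167--183.

\bibitem[GNS]{GNS} A. Gabrielov, D. Novikov, and B. Shapiro, {\em Mystery of
point charges}, Proc. London Math. Soc. {\bf 95} (2007), 443--472.

\bibitem[GZ]{GZ} A. Garbali and P. Zinn-Justin, {\em Shuffle algebras, lattice
paths and the commuting scheme}, arXiv:2110.07155.

\bibitem[I]{I} A. G. Izergin, {\em Partition function of the six-vertex model
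in a finite volume}, Soviet Phys. Dokl. {\bf 32} (1987), 878--879.

\bibitem[Ka]{Ka} S. Kakei, {\em Common algebraic structure for the
Calogero--Sutherland models}, J. Phys. A {\bf 29} (1996), L619--L624.

\bibitem[KS]{KS} F. Knop and S. Sahi, {\em A recursion and a combinatorial
formula for Jack polynomials}, Invent. Math. {\bf 128} (1997), 9--22.

\bibitem[Ko]{Ko} V. E. Korepin, {\em Calculation of norms of Bethe wave
functions}, Comm. Math. Phys. {\bf 86} (1982), 391--418.

\bibitem[La1]{La1} M. Lassalle, {\em Polyn\^omes de Laguerre
g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 312} (1991),
725--728.

\bibitem[La2]{La2} \bysame, {\em Polyn\^omes de Hermite g\'en\'eralis\'es},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 313} (1991), 579--582.

\bibitem[Lu]{Lu} G. Lusztig, {\em Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. {\bf 2} (1989), 599--635.

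\bibitem[M1]{M1} I. G. Macdonald, {\em Hypergeometric functions I},
arXiv:1309.4568.

\bibitem[M2]{M2} \bysame, {\em Symmetric functions and Hall polynomials}, 2nd
edition, Clarendon Press, Oxford, 1995.

\bibitem[O]{O} T. Oshima, {\em Completely integrable systems associated with
classical root systems}, SIGMA {\bf 3} (2007), 061.

\bibitem[R]{R} M. R\"osler, {\em Dunkl operators: theory and applications},
in: Orthogonal polynomials and special functions, Lecture Notes in Math.,
vol. 1817, Springer, Berlin, 2003, pp. 93--135.

\bibitem[SZ]{SZ} S. Sahi and G. Zhang, {\em Positivity of Shimura operators},
Math. Res. Lett. {\bf 26} (2019), 587--626.

\bibitem[Sh]{Sh} G. Shibukawa, {\em New Pieri type formulas for Jack
polynomials and their applications to interpolation Jack polynomials}, SIGMA
{\bf 16} (2020), 118.

\end{thebibliography}

\end{document}
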